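# An Improved Scheme and the Asymptotic Sum Capacity of the $K$-user Broadcast Channel with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a single-letter achievable region for the $K$-user state-dependent broadcast channel with state feedback. It contains the region of He, Yang and Piantanida and can be strictly larger. Applied to single slots or to blocks, it meets converse bounds in three settings. For every finite channel with i.i.d. users, delayed and noncausal transmitter state information give the same sum capacity as $K\to\infty$. For fading Gaussian channels with $n_t$ transmit antennas and $n_r\ge n_t$ antennas per receiver, the sum capacity is determined for every $K$ up to a gap that vanishes at high power. For Rayleigh fading with power $P$ and fixed antenna numbers, the sum capacity is $n_t\log(1+P\ln K/n_t)+o(1)$ as $K\to\infty$, as with noncausal state information, if and only if $n_r\ge n_t$ or $\log(1+P)=o(K)$.

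## I. Introduction

Timely channel state information at the transmitter (CSIT) lets a base station serve the users whose channels are currently strong. With one antenna, serving the strongest user achieves the sum capacity of the fading broadcast channel (BC) [1]. With $n_t$ antennas and many users, scheduling and beamforming give a sum rate that grows as $n_t\log\log K$ [2], [3]. These gains seem out of reach when the feedback is independent of the current state.

Such delayed CSIT is nevertheless useful. It enlarges the capacity region of the erasure BC [4], [5] and the degrees of freedom of the multi-antenna BC [6]. For $n_t=K$ and single-antenna users, the symmetric capacity is known within $2\log(K+2)$ bits [7]. Scheduling within the scheme of [6] was studied in [8].

For general channels, two-user regions based on Marton coding [9] and block-Markov coding appear in [10], [11]; see also [12]. He, Yang and Piantanida [13] obtained a region for any $K$ through a joint source-channel (JSC) scheme that dispenses with both tools. It achieves the capacity of the symmetric erasure BC and the optimal degrees of freedom for $n_t=K$.

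Our contributions are as follows.

- We enlarge the main region of [13] (Theorem 1 and Proposition 1). The new region allows dependent codewords, joint decoding, and the exchange of rate between any two groups of users.
- We prove that, with many i.i.d. users, delay causes no loss of sum capacity on any finite channel (Theorem 2).
- We determine the high-power sum capacity of the fading Gaussian BC within $o(1)$, for every $K$, when $n_r\ge n_t$. For $n_t=1$ it equals the sum capacity with perfect CSIT (Theorem 3).
- For Rayleigh fading with many users, we determine exactly when the loss due to delay vanishes, over the whole range of powers (Theorem 4).

To our knowledge, no vanishing-gap results of this kind have been published for Gaussian channels with state feedback alone.

Several ingredients are known. The coding theorem uses random binning [14], [15] and the ordering of groups by inclusion, as in [16]. The Gaussian converses use Sato's argument [17], and the choice of auxiliaries in Appendix B adapts the least-favourable-noise construction of Yu and Cioffi [18]. Appendix D matches slots by their states, as in ergodic alignment [19], [20], to form the sums used in blind alignment [21].

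Section II gives the model and Section III a two-user example. Section IV proves the general region, and Section V applies it. Section VI gives numerical examples and Section VII concludes. The longer proofs are in the appendices.

*Notation.* A *group* is a nonempty subset of $\mathcal K=\{1,\dots,K\}$, and $\mathcal D_k$ is the family of groups containing $k$. A family $\mathcal A$ of groups is *upward closed* if it contains every superset of each of its members. We write $V_{\mathcal A}=(V_{\mathcal J})_{\mathcal J\in\mathcal A}$. The base of $\log$ is 2. Matrix norms are operator norms, and $\lfloor\cdot\rfloor$ acts on each real and imaginary part.

## II. System Model

There are $K\ge2$ users with independent uniform messages $W_1,\dots,W_K$. The channel $p(y_1,\dots,y_K|x,s)$ is memoryless, and the states are i.i.d. Receiver $k$ decodes $W_k$ from $(Y_k^n,S^n)$. We assume that each user has positive point-to-point capacity.

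With delayed CSIT, $X_t$ is a function of the messages and $S^{t-1}$. With noncausal CSIT, it may depend on all of $S^n$. Outputs are never fed back. The two sum capacities are $C_{\rm d}\le C_{\rm nc}$. Limits of achievable rates are also called achievable.

The users are *i.i.d.* if the state has i.i.d. components $S_1,\dots,S_K$ and $Y_k\sim p(y|x,s_k)$ for one fixed kernel. Their common point-to-point capacity is then denoted by $C_0$.

The fading Gaussian BC is
$$Y_k=\mathbf H_kX+Z_k,\qquad \mathbf H_k\in\mathbb C^{n_r\times n_t},\quad Z_k\sim\mathcal{CN}(0,I),$$
with $\sum_t\|X_t\|^2\le nP$. The state is the stacked matrix $\mathbf H$, and we put $G=\max_k\|\mathbf H_k\|^2$. Under Rayleigh fading the entries of $\mathbf H$ are i.i.d. $\mathcal{CN}(0,1)$.

## III. The Two-User Case

A noiseless example shows how a user can be scheduled after transmission. Each slot carries an upper bit, which both users receive, and a lower bit, which exactly one random user receives. Time division gives $3/2$ bits per slot. Perfect CSIT gives $2$.

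With delayed CSIT, send $w_1\oplus w_2$ as the lower bit, where $w_k$ is a fresh bit for user $k$. Suppose that user 1 receives it. Send $w_2$ as the next upper bit. User 2 obtains its own bit, and user 1 subtracts it to obtain $w_1$. The other case is symmetric, so the sum rate is $2$.

The upper bit both delivers data and decides who owns the earlier lower bit. With $K$ users, the same works if there are $K-1$ upper bits. A scalar Gaussian channel at high power has many bits that everyone can decode and few whose reception depends on fading, so the required traffic is available. The next section supplies a coding theorem that extends this idea to noisy vector channels.

## IV. The General Case with $K$ Users

Each group $\mathcal J$ has a codeword variable $V_{\mathcal J}$, chosen before the state is known, and a description $\hat Y_{\mathcal J}$, chosen afterwards. Put $T_{\mathcal J}=(V_{\mathcal J},\hat Y_{\mathcal J})$. Let $V$ and $\hat Y$ denote the full collections.

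**Theorem 1.** *Fix a law $p(q)\,p(v,x|q)\,p(s)\,p(\hat y|v,x,s,q)$ under which $V$ and $\hat Y$ are discrete with finite entropy. Under a power constraint, require $\mathbb E\|X\|^2\le P$. A nonnegative tuple $(R_1,\dots,R_K)$ is achievable with delayed CSIT if there are numbers $B_{\mathcal J}$ such that*
$$\sum_{k:\{k\}\in\mathcal A}R_k+\sum_{\mathcal J\in\mathcal A}B_{\mathcal J}\le H(V_{\mathcal A}|Q)+H(\hat Y_{\mathcal A}|V,X,S,Q)\tag{1}$$
*for every upward closed $\mathcal A$, and*
$$\sum_{\mathcal J\in\mathcal A}B_{\mathcal J}\ge H(T_{\mathcal A}|T_{\mathcal D_k\setminus\mathcal A},Y_k,S,Q)\tag{2}$$
*for every $k$ and every $\mathcal A\subseteq\mathcal D_k$.*

By the chain rule, taken from larger groups to smaller ones, (2) holds whenever
$$B_{\mathcal J}\ge\max_{k\in\mathcal J}H\big(T_{\mathcal J}\,\big|\,(T_{\mathcal U})_{\mathcal U\supsetneq\mathcal J},Y_k,S,Q\big)\quad\text{for all }\mathcal J.\tag{3}$$

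We now prove the theorem.

### Rate allocation

Let $f_1(\mathcal A)$ and $f_2(\mathcal A)$ be the two terms on the right of (1). Define the demand $d_{\mathcal J}$ to be $B_{\mathcal J}$, increased by $R_k$ if $\mathcal J=\{k\}$. Bits intended for a group may be carried by any group containing it.

We claim that the demands can be split in this way so that $\mathcal J$ carries at most $a_{\mathcal J}+c_{\mathcal J}$, where $a,c\ge0$ satisfy
$$\sum_{\mathcal J\in\mathcal A}a_{\mathcal J}\le f_1(\mathcal A),\qquad \sum_{\mathcal J\in\mathcal A}c_{\mathcal J}\le f_2(\mathcal A)\quad\text{for all }\mathcal A.$$

The demand vectors that can be so split form a compact, convex, downward closed set. For weights $w\ge0$, put $\bar w_{\mathcal J}=\max_{\mathcal I\subseteq\mathcal J}w_{\mathcal I}$. Both $f_i$ are monotone and submodular. By the greedy algorithm for polymatroids [22], the largest weighted demand in the set is
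$$\int_0^\infty(f_1+f_2)(\{\bar w>u\})\,du.$$
Each family $\{\bar w>u\}$ is upward closed, so (1) bounds this integral below by $\bar w\cdot d\ge w\cdot d$. The claim follows by separation.

### Codebook generation

Fix $\epsilon>0$. For each group choose three independent uniformly random maps:

- $\phi_{\mathcal J}$ maps $V_{\mathcal J}^n$ to $\lfloor n(a_{\mathcal J}-\epsilon)^+\rfloor$ bits;
- $\psi_{\mathcal J}$ maps $\hat Y_{\mathcal J}^n$ to $\lfloor n(c_{\mathcal J}-\epsilon)^+\rfloor$ bits;
- $\chi_{\mathcal J}$ maps $T_{\mathcal J}^n$ to $\lceil n(B_{\mathcal J}+\epsilon)\rceil$ bits.

Under the i.i.d. law, the following hold on average over the maps, with vanishing total variation distance or error probability.

1. The collection $\phi$ is uniform and independent of $Q^n$.
2. The collection $\psi$ is uniform and independent of $(V,X,S,Q)^n$.
3. The indices $\chi_{\mathcal D_k}$ and $(Y_k,S,Q)^n$ determine $T_{\mathcal D_k}^n$.

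The first two are the random binning theorem [14]: bin indices are asymptotically uniform and independent of side information if every nonempty set of nontrivial indices has total rate below the corresponding conditional entropy. The third is the Slepian–Wolf theorem [15], applied using (2). Both proofs need only the weak law of large numbers for conditional log-probabilities, so they apply to our alphabets. Fix maps with all three properties.

### Encoding

Use $b$ blocks of $n$ slots, with $Q^n$ drawn publicly for each block. The payload of a block consists of $nR_k$ new bits for each user and the indices $\chi$ of the preceding block. Distribute it over the positions of $\phi$ and $\psi$ according to the rate allocation. Add a fresh public uniform mask, so that the resulting values are uniform and independent of the past.

The transmitter samples $(V,X)^n$ from the i.i.d. law conditioned on $Q^n$ and the prescribed $\phi$, and sends $X^n$. After learning $S^n$, it samples $\hat Y^n$ conditioned on $(V,X,S,Q)^n$ and the prescribed $\psi$. By properties 1 and 2, the joint law of the block and its indices is within $o(1)$ of the i.i.d. law.

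At most $O(\epsilon n)$ payload bits per block do not fit. These bits and the last indices $\chi$ are sent at the end by time division, in $O(\epsilon bn+n)$ slots.

### Decoding

User $k$ works backwards. From $\chi_{\mathcal D_k}$ it recovers $T_{\mathcal D_k}^n$, and hence the payload carried by every group containing $k$. This includes its own message bits and the indices $\chi_{\mathcal D_k}$ of the preceding block. The error probability vanishes as $n\to\infty$.

Under a power constraint, append $\epsilon bn$ idle slots and stop transmitting if the budget would be exceeded. This event has vanishing probability. Fix a good realization of all auxiliary randomness, and let $b\to\infty$ and $\epsilon\to0$. This proves Theorem 1. ∎

**Remark 1.** Theorem 1 also applies with differential entropies, provided these are finite, the auxiliaries have finite second moments, and (1) is strict for nonempty families. Quantize each auxiliary with mesh $\delta$. Each entropy becomes the differential entropy plus its real dimension times $\log(1/\delta)$, up to $o(1)$. For the last term of (1), conditioning on the unquantized $V$ gives the required lower bound. Add the dimension term for $T_{\mathcal J}$, and a small constant, to $B_{\mathcal J}$. The dimension terms then cancel.

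**Proposition 1.** *The region of Theorem 1 contains the JSC region of [13, Theorem 1]. For some channels it is strictly larger than the closure of that region.*

The proof is in Appendix A.

## V. Applications

### A. Arbitrary channels with many users

Assume i.i.d. users. A *step* is a choice of auxiliaries for a block of $n$ slots, with the $V_{\mathcal J}$ independent given $Q$, together with numbers $B_{\mathcal J}$ satisfying (3). Its *supply* and *cost* at level $j$ are
$$\frac1n\sum_{|\mathcal J|=j}H(V_{\mathcal J}|Q)\qquad\text{and}\qquad\frac1n\sum_{|\mathcal J|=j}B_{\mathcal J}.$$
Their difference is its *surplus* at level $j$.

**Corollary 1.** *Suppose a time-sharing of steps has average surpluses $s_1,\dots,s_K$, with $\sum_{i\ge j}s_i\ge0$ for all $j$. Then $C_{\rm d}\ge\sum_i s_i$.*

*Proof.* Use a common block length, and include the choice of step and a uniform permutation of the users in $Q$. Groups of equal size then have equal supplies and equal costs. Take $R_k=\sum_i s_i/K$. The hypothesis lets us assign the demand at each level to the supply at that level or above. Spreading it evenly over supersets gives (1). ∎

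The *multicast step* takes a discrete input $V_{\mathcal K}=X$ and no other auxiliary. Its surplus lies at level $K$ and can be made arbitrarily close to $C_0$.

**Lemma 1.** *Let $U=(U_1,\dots,U_m)$ be discrete with finite entropy, and let $X=x(U)$ be an admissible input. Suppose there are state sets $\mathcal S_i$, each of probability at least $p$, such that*
$$H(U_i|Y_1,S_1=s)\le e_i\quad\text{for }s\in\mathcal S_i.$$
*Let $L\ge2$ and $D\ge1$ be integers with $L^D\le pK/4$. If*
$$r=H(U)-\sum_ie_i-\big(L^{-1}+e^{-pK/16}\big)\sum_iH(U_i)$$
*is positive, then*
$$\frac1{C_{\rm d}}\le\frac1r+\frac{(1-r/H(U))^D}{C_0}.\tag{4}$$

*Proof.* Step $d$, for $0\le d<D$, picks a uniform group $\mathcal I$ of size $L^d$ and sets $V_{\mathcal I}=U$.

After the slot, for each $i$, enlarge $\mathcal I$ to a group $\mathcal J_i$ of size $L^{d+1}$. The added users are chosen uniformly, with public randomness, from those whose states lie in $\mathcal S_i$. If there are too few, choose them uniformly from all users outside $\mathcal I$. By the Chernoff bound, this failure has probability at most $e^{-pK/16}$. Put $\hat Y_{\mathcal J}=(U_i:\mathcal J_i=\mathcal J)$.

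The descriptions determine $V_{\mathcal I}$, so there is no cost at level $L^d$. Barring failure, an added user has uncertainty at most $e_i$ about $U_i$. By symmetry, any given member of $\mathcal J_i$ belongs to $\mathcal I$ with probability $1/L$. Hence the cost at level $L^{d+1}$ may be taken to be $\lambda H(U)$, where $\lambda=1-r/H(U)$.

Give step $d$ time $\lambda^d$, and the multicast step time $\lambda^DH(U)/C_0$. Each cost is met by the next supply. The total surplus is $H(U)$, and the total time is at most $H(U)/r+\lambda^DH(U)/C_0$. Apply Corollary 1. ∎

This construction adapts the erasure-channel descriptions of [13] to noisy observations. It has the following consequence.

**Theorem 2.** *For i.i.d. users with finite input, state and output alphabets,*
$$\lim_{K\to\infty}C_{\rm d}(K)=\lim_{K\to\infty}C_{\rm nc}(K).$$

*Proof.* Both sequences are nondecreasing and bounded, and $C_{\rm d}\le C_{\rm nc}$.

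Take a noncausal code for $m$ users, with length $n$, sum rate $R$ and error probability at most $\epsilon$. Some state realization $(s_1^n,\dots,s_m^n)$ of positive probability has conditional error probability at most $\epsilon$.

Apply Lemma 1 to blocks of $n$ slots. Let $U_i$ be the $i$th message, let $x(U)$ be the codeword for that realization, and let $\mathcal S_i=\{s_i^n\}$. Fano's inequality gives $\sum_ie_i\le m+\epsilon nR$. The probability $p$ does not depend on $K$, so $L$ and $D$ can both grow with $K$. Thus
$$\lim_{K\to\infty}C_{\rm d}(K)\ge(1-\epsilon)R-m/n.$$
Let the code approach $C_{\rm nc}(m)$, and then let $m\to\infty$. ∎

### B. Fading Gaussian BC at high power

Define
$$\Gamma(\mathbf H,\Sigma)=\inf_{\Omega}\log\frac{\det(\mathbf H\Sigma\mathbf H^*+\Omega)}{\det\Omega},\qquad C^*(P)=\sup_{\Sigma\succeq0,\ \operatorname{tr}\Sigma\le P}\mathbb E\,\Gamma(\mathbf H,\Sigma).$$
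The infimum is over $\Omega\succ0$ whose $K$ diagonal blocks are $n_r\times n_r$ identity matrices.

**Theorem 3.** *Let $n_r\ge n_t$, and let $\mathbf H$ have any law with $\mathbb E\log(1+\|\mathbf H\|)<\infty$ and $\mathbb E|\log\det\mathbf H_k^*\mathbf H_k|<\infty$ for all $k$. Then $C_{\rm d}\le C^*(P)$ for every $P$, and*
$$C_{\rm d}=C^*(P)-o(1)\qquad(P\to\infty).$$
*More precisely, for each $\epsilon>0$ there is a constant $\rho$ such that, for all large $P$, every tuple with $\min_kR_k\ge\rho$ and $\sum_kR_k\le C^*(P)-\epsilon$ is achievable.*

*If $n_t=1$, both $C_{\rm d}$ and $C_{\rm nc}$ equal $\mathbb E\log(1+PG)+o(1)$.*

The proof is in Appendix B. The users need be neither independent nor identically distributed.

### C. Rayleigh fading with many users

**Theorem 4.** *Fix $n_t$ and $n_r$, assume Rayleigh fading, and put*
$$\Psi=n_t\log\Big(1+\frac{P\ln K}{n_t}\Big).$$
*As $K\to\infty$, the following hold uniformly in $P>0$.*

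1. *$C_{\rm nc}=\Psi+o(1)$.*
2. *If $n_r\ge n_t$, then $C_{\rm d}=\Psi+o(1)$.*
3. *If $n_r<n_t$, there is a constant $c$, depending only on the antenna numbers, such that*
$$\Big(1-\frac cK\Big)\Psi-o(1)\le C_{\rm d}\le\frac{K}{K-1+n_t/n_r}\,\Psi+o(1).$$

*Consequently, along any sequence $P=P(K)$, the gap $C_{\rm nc}-C_{\rm d}$ vanishes if and only if $n_r\ge n_t$ or $\log(1+P)=o(K)$.*

Part 1 is the familiar multiuser diversity law [2], [3], in the uniform form needed here. Parts 2 and 3 show that completely outdated feedback recovers this gain, including its constant term, at every fixed power. The upper bounds are proved in Appendix C and the lower bounds in Appendix D.

## VI. Numerical Examples

Take Rayleigh fading with $n_t=n_r=1$. Without CSIT the sum capacity is $\mathbb E\log(1+P|\mathbf H_1|^2)$. By Theorem 3 and inclusion–exclusion, the high-power gain from delayed CSIT is
$$\mathbb E\log G-\mathbb E\log|\mathbf H_1|^2=\sum_{j=2}^K(-1)^j\binom Kj\log j.$$

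| Users | Gain in bits per slot | Equivalent power gain |
|---|---|---|
| 2 | $1$ | 3.01 dB |
| 3 | $\log(8/3)=1.415$ | 4.26 dB |
| 4 | $\log(256/81)=1.660$ | 5.00 dB |

These are also the gains from perfect CSIT.

## VII. Conclusion

We enlarged the JSC region and showed that the resulting scheme is asymptotically sum-rate optimal with many users, and at high power when $n_r\ge n_t$. The exact capacity at fixed $K$ and $P$ is not determined here. For $n_r<n_t$, neither is the best constant in part 3 of Theorem 4, nor the high-power offset at fixed $K$. The constructions use very long blocks, and we have not optimized their convergence rates.

## Appendix A. Proof of Proposition 1

The JSC region uses $K$ phases of relative lengths $\alpha_j$. Phase 1 has independent codewords $V_k$. Phase $j$ has independent codewords $V_{i\to\mathcal J}$, for $i<j=|\mathcal J|$. In phase $i$, descriptions $\hat Y_{i\to\mathcal J}$ are drawn independently of each other and of $X$, given $(V,S,Q)$. With each term evaluated in its own phase, the constraints are
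$$R_k\le\alpha_1I\big(V_k;Y_k,(\hat Y_{1\to\mathcal U})_{\mathcal U\ni k}\big|S,Q\big)$$
and, for $k\in\mathcal J$,
$$\alpha_iI(V;\hat Y_{i\to\mathcal J}|Y_k,S,Q)\le\alpha_jI\big(V_{i\to\mathcal J};Y_k,(\hat Y_{j\to\mathcal U})_{\mathcal U\supsetneq\mathcal J}\big|S,Q\big).$$

*Containment.* Include the phase in $Q$. Let $V_{\mathcal J}$ collect the codewords for $\mathcal J$ in phase $|\mathcal J|$, and let $\hat Y_{\mathcal J}=\hat Y_{i\to\mathcal J}$ in phase $i<|\mathcal J|$. Make them constant otherwise.

By independence, the right side of (1) has the form $\sum_{\mathcal J\in\mathcal A}f_{\mathcal J}$. Choose $B_{\{k\}}=f_{\{k\}}-R_k$, and $B_{\mathcal J}=f_{\mathcal J}$ for larger groups. Then (1) holds with equality. The first JSC constraint gives (3) for singletons. The second, summed over $i$, gives (3) for the other groups.

*Strictness.* Take the Blackwell channel, which has a constant state and $X=(Y_1,Y_2)\in\{00,01,10\}$. Uniform $X$, with $V_{\{k\}}=Y_k$ and $B=0$, gives sum rate $\log3$ in Theorem 1.

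In the JSC region, $\alpha_1I(V;\hat Y|Y_k,Q)\le\alpha_2$ for both users. Since $I(V;\hat Y|X,Q)\le I(V;\hat Y|Y_k,Q)$, we get
$$R_1+R_2\le\alpha_1I(V;X,\hat Y|Q)\le\alpha_1\log3+\alpha_2.$$
Also $R_1+R_2\le\theta+2\alpha_2$, where $\theta$ is the supremum of $I(V_1;Y_1)+I(V_2;Y_2)$ over independent $V_1,V_2$. It suffices to verify the classical fact that $\theta<\log3$.

For independent $V_1,V_2$, the difference between $\log3$ and this sum equals
$$\log3-H(X)+H(X|V)+D\big(p(v_1,v_2,x)\,\|\,p(x)p(v_1|y_1)p(v_2|y_2)\big).$$
Suppose it tends to zero, and put $a_k=\mathbb E[Y_k|V_k]$. Under the second law in the divergence,
$$\operatorname{Cov}(a_1,a_2)=\operatorname{Cov}(Y_1,Y_2)\frac{\operatorname{Var}a_1\operatorname{Var}a_2}{\operatorname{Var}Y_1\operatorname{Var}Y_2}.$$
Under the first law this covariance is zero. Since $X$ becomes uniform, Pinsker's inequality forces $\operatorname{Var}a_1\operatorname{Var}a_2\to0$. The smaller mutual information then tends to zero, so their sum is at most $1+o(1)$. This is a contradiction. ∎

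## Appendix B. Proof of Theorem 3

### Converse

For any code let $\Sigma_t=\mathbb E[X_tX_t^*|S^n]$. Each decoder's error probability depends only on its own noise. We may therefore correlate the users' noises in slot $t$ by any admissible $\Omega$, chosen as a function of $S^n$. Letting the receivers cooperate and applying Fano's inequality gives
$$n\sum_kR_k\le\sum_t\mathbb E\,\Gamma(\mathbf H(t),\Sigma_t)+o(n).\tag{5}$$
This holds for both kinds of CSIT and all antenna numbers.

With delayed CSIT, $\Sigma_t$ is independent of $\mathbf H(t)$. The function $\Gamma$ is concave in $\Sigma$, being an infimum of concave functions. Hence $C_{\rm d}\le C^*(P)$.

One particular correlation will be useful. With $Z_0\sim\mathcal{CN}(0,I)$, set
$$\tilde Y=X+Z_0/\sqrt G,\qquad Y_k=\mathbf H_k\tilde Y+Z_k',\tag{6}$$
where the independent noises $Z_k'$ have covariances $I-\mathbf H_k\mathbf H_k^*/G$. Data processing, with $G$ slightly increased to make $\Omega$ nonsingular, gives
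$$\Gamma(\mathbf H,\Sigma)\le\log\det(I+G\Sigma).\tag{7}$$

For $n_t=1$, the strongest receiver alone attains (7), so $C^*(P)=\mathbb E\log(1+PG)$. Moreover, $1+pG\le(p+\epsilon P)(G+1/(\epsilon P))$ for $p\ge0$. By (5) and Jensen's inequality,
$$C_{\rm nc}\le\log((1+\epsilon)P)+\mathbb E\log\big(G+1/(\epsilon P)\big).$$
Letting $P\to\infty$ and then $\epsilon\to0$ shows that $C_{\rm nc}\le C^*(P)+o(1)$.

### Achievability

We use an upper layer decoded by everyone and a lower layer of fixed power, as in Section III.

*The two layers.* For $u\ge1$,
$$\Gamma(\mathbf H,u\Sigma)\le\Gamma(\mathbf H,\Sigma)+n_t\log u.$$
Choose a large $P_0$ and a covariance $\Sigma'$ of trace $P_0$ that attains $C^*(P_0)$ within $\epsilon$. Put
$$\Sigma_0=(1-\epsilon)\Sigma'+\epsilon P_0I/n_t.$$
Let $X=V_0+X_0$, with independent $X_0\sim\mathcal{CN}(0,\Sigma_0)$ and $V_0\sim\mathcal{CN}(0,(P/P_0-1)\Sigma_0)$. Then
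$$I(V_0;Y_k|S)\ge n_t\log\frac P{P_0}-\mathbb E\log\det\Big(I+\frac{n_t}{\epsilon P_0}(\mathbf H_k^*\mathbf H_k)^{-1}\Big).$$
By dominated convergence, we can fix $P_0$ so that the last expectation is at most $\epsilon$. For all $P>P_0$ it follows that
$$\min_kI(V_0;Y_k|S)+\mathbb E\,\Gamma(\mathbf H,\Sigma_0)\ge C^*(P)-O(\epsilon).\tag{8}$$

*Descriptions of the lower layer.* Fix a small $\eta>0$. For a state with $\|\mathbf H\|\le1/\eta$, put $A=\mathbf H\Sigma_0\mathbf H^*+\eta I$. Choose, measurably, an admissible $\Omega$ minimizing $\log\det(A+\Omega)-\log\det\Omega$. A minimizer exists because the objective diverges as $\Omega$ becomes singular.

Stationarity says that $\Omega^{-1}-(A+\Omega)^{-1}$ is block diagonal. So is its inverse,
$$\Lambda=\Omega+\Omega A^{-1}\Omega,$$
whose diagonal blocks satisfy $\Lambda_k\succeq I$.

With an independent standard Gaussian vector $Z'$, define
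$$X'=\mathbf HX_0+\sqrt\eta Z',\qquad U=(U_1,\dots,U_K)=(A+\Omega)A^{-1}X'.$$
If $\tilde Z\sim\mathcal{CN}(0,\Omega)$ is independent, then $U-X'-\tilde Z$ has covariance $\Lambda$. The block $\tilde Z_k$ has the law of $Z_k$. By the triangle inequality, $U_k-\mathbf H_kX_0-Z_k$ therefore has covariance at most $(1+\sqrt\eta)^2\Lambda_k$. Also,
$$\frac{\det\operatorname{Cov}U}{\det\Lambda}=\frac{\det(A+\Omega)}{\det\Omega}.$$
Thus, at this state,
$$h(U)-\sum_kh(U_k|\mathbf H_kX_0+Z_k)\ge\Gamma(\mathbf H,\Sigma_0)-2Kn_r\log(1+\sqrt\eta).\tag{9}$$

At all other states let $U$ be an independent standard Gaussian vector, which makes the left side zero. For small $\eta$, its average is at least $\mathbb E\,\Gamma(\mathbf H,\Sigma_0)-\epsilon$.

*Codewords independent of the state.* Write $\mathbb E[X_0|U,\mathbf H]=\sum_kF_kU_k$, and let $\Xi=(F_kU_k)_k$. The covariance of $\Xi$ is bounded uniformly in the state. The covariance of $X_0-\sum_kF_kU_k$ is uniformly positive definite. Indeed, it is $(\Sigma_0^{-1}+\mathbf H^*\mathbf H/\eta)^{-1}$ if $\|\mathbf H\|\le1/\eta$, and $\Sigma_0$ otherwise.

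With $\mathbf 1$ the all-ones vector of length $K$, set
$$\Theta=K^{-2}\mathbf 1\mathbf 1^{\mathsf T}\otimes\Sigma_0+\kappa\,(I-K^{-1}\mathbf 1\mathbf 1^{\mathsf T})\otimes I.$$
On vectors $\mathbf 1\otimes x$, the form $\Theta-\operatorname{Cov}\Xi$ is given by the error covariance just computed. On their orthogonal complement it is at least $\kappa-O(1)$, and the cross terms are bounded. For large $\kappa$ it is therefore at least $2\zeta I$, for some $\zeta>0$ and all states.

Given the state, draw $U$, $N\sim\mathcal{CN}(0,\zeta I)$ and $\Phi\sim\mathcal{CN}(0,\Theta-\operatorname{Cov}\Xi-\zeta I)$ independently. Define
$$V_k=F_kU_k+\Phi_k+N_k.$$
The vector $(V_1,\dots,V_K)$ is $\mathcal{CN}(0,\Theta)$ at every state, so it is independent of the state. The pair $(U,\sum_kV_k)$ has the same conditional law as $(U,X_0)$. We may thus take $X_0=\sum_kV_k$.

*Evaluation.* Use Theorem 1 and Remark 1 with $T_{\{k\}}=(V_k,U_k)$ and $T_{\mathcal K}=(V_0,\Phi)$. Condition (3) holds for
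$$B_{\mathcal K}=\max_kh(V_0|Y_k,S)+h(\Phi|S),\qquad B_{\{k\}}=h(U_k|Y_k,V_0,S)+h(N_k).$$
For the family of all groups, the right side of (1) is
$$h(V_0)+h(U|S)+h(\Phi|S)+h(N).$$
By (8) and (9), this constraint permits $\sum_kR_k=C^*(P)-O(\epsilon)$.

Every other nonempty upward closed family contains $\mathcal K$ and omits a singleton. Its bound on the rates differs from the full bound by a constant independent of $P$. It is therefore satisfied once every $R_k$ exceeds a suitable constant $\rho$. ∎

## Appendix C. Upper Bounds in Theorem 4

Put $\ell=\ln K$. The squared Frobenius norm of $\mathbf H_k$ has a gamma distribution, so a union bound gives $\mathbb E(G-\ell)^+=O(\ln\ell)$. For $p\ge0$,
$$1+Gp/n_t\le(1+\ell p/n_t)\max(1,G/\ell).\tag{10}$$
Equations (5), (7) and (10), with Jensen's inequality, give $C_{\rm nc}\le\Psi+o(1)$ uniformly in $P$.

Now let $n_r<n_t$ and assume delayed CSIT. By symmetry we may take all rates equal to $R$. Use the noises of (6), and let $\Pi_t$ give orthonormal coordinates on the row space of $\mathbf H_1(t)$. This subspace is uniformly distributed and independent of $G_t$. Put $E=h(\tilde Y^n|W_1,S^n)$. Up to $o(n)$, Fano's inequality gives
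$$nR\le h\big((\Pi\tilde Y)^n|S^n\big)-h\big((\Pi\tilde Y)^n|W_1,S^n\big),\tag{11}$$
$$n(K-1)R\le E-n\,n_t\,\mathbb E\log(\pi e/G).\tag{12}$$

The first entropy in (11) is at most $n\,n_r\,\mathbb E\log(\pi e(P/n_t+1/G))$.

Given $(W_1,\tilde Y^{t-1},S^{t-1},G_t)$, the vector $\tilde Y_t$ is independent of the row space. Complete this subspace to a uniformly random orthonormal basis. Han's inequality gives
$$h(\Pi_t\tilde Y_t|W_1,\tilde Y^{t-1},S^t)\ge\frac{n_r}{n_t}\,h(\tilde Y_t|W_1,\tilde Y^{t-1},S^t).$$
Summing over $t$ shows that the second entropy in (11) is at least $(n_r/n_t)E$.

Multiply (11) by $n_t/n_r$ and add (12). By (10),
$$(K-1+n_t/n_r)R\le n_t\,\mathbb E\log(1+PG/n_t)\le\Psi+o(1).\qquad∎$$

## Appendix D. Lower Bounds in Theorem 4

Unless stated otherwise, a receiver uses only its first antenna, whose channel row is denoted by $\mathbf h$. Constants depend only on the antenna numbers.

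### Powers with $\log P\le\sqrt\ell$

If $P\le\ell^{-5/4}$, then $\Psi=o(1)$ and there is nothing to prove. Otherwise put
$$\sigma^2=P/n_t,\qquad\delta=2^{-2\sqrt\ell},\qquad G_0=\ell-\ell^{9/10}.$$
Take independent $\tilde X_i\sim\mathcal{CN}(0,\sigma^2)$. Round their real and imaginary parts towards zero with mesh $\delta\sigma$, and let $U_i$ be the result. Antenna $i$ sends $U_i$. Then $H(U_i)=\Theta(\sqrt\ell)$.

Let $\mathcal S_i$ be the event that $|h_i|^2\ge G_0$ and $|h_j|^2\le\delta$ for all $j\ne i$. Its probability $p$ satisfies
$$pK\ge\exp\big(\ell^{9/10}-O(\sqrt\ell)\big).$$
On this event, $Y/h_i$ differs from $\tilde X_i+Z/h_i$ by at most $\eta/\sqrt{G_0}$ in root mean square, where $\eta=O(2^{-\sqrt\ell/2})$. Multiplying $Y/h_i$ by $\sigma^2G_0/(1+\sigma^2G_0)$ estimates $\tilde X_i$ with mean square error at most $(1+\eta)^2\sigma^2/(1+\sigma^2G_0)$. Hence, for each state in $\mathcal S_i$,
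$$I(U_i;Y)=I(\tilde X_i;Y)\ge\log(1+\sigma^2G_0)-2\log(1+\eta).$$

Apply Lemma 1 with $L=\lceil\ell\rceil$ and $D=\lceil\ell^{4/5}\rceil$. The condition $L^D\le pK/4$ holds for large $K$, and we may take
$$r=n_t\log(1+\sigma^2G_0)-O(\ell^{-1/2})=\Psi-o(1).$$
For some $c'>0$ we have $c'\ell^{-1/4}\le r=O(\sqrt\ell)$ and $C_0\ge c'\ell^{-5/4}$. Also $(1-r/H(U))^D\le\exp(-c''\ell^{1/20})$ for some $c''>0$. Equation (4) now gives $C_{\rm d}\ge\Psi-o(1)$.

### Powers with $\log P>\sqrt\ell$

At these powers we cannot rely on finding many strong users with almost the same channel direction. We instead deliver the coarse digits of the input to a user chosen in advance, and schedule its fine digits afterwards. Set
$$L=\min\{K,\lceil(\log P)^2\rceil\},\qquad m=\lceil(\log L)^2\rceil,\qquad j_0=(m+1)n_t,$$
$$\Delta=L^2,\qquad\delta_1=L^{-1},\qquad\delta=L^{-3}.$$
Note that $L\ge\ell$, $\sqrt L=O(\log P)$ and $\Psi=\Theta(\log P)$.

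The input is $X=\Delta X^{\rm c}+X^{\rm f}$. The coarse part is $X^{\rm c}=\lfloor\tilde X/\Delta\rfloor$, where $\tilde X\sim\mathcal{CN}(0,\sigma^2I)$ and $\sigma=\sqrt{P/n_t}-\sqrt2\Delta$. The fine part is independent and uniform on
$$\mathbb G=(\delta\mathbb Z[\mathrm i]/\Delta\mathbb Z[\mathrm i])^{n_t},$$
represented with real and imaginary parts in $[0,\Delta)$. Then $\mathbb E\|X\|^2\le P$. With $b=\log|\mathbb G|=10n_t\log L$,
$$H(X^{\rm c})+b\ge n_t\log\frac{\pi eP}{n_t\delta^2}-o(1).\tag{13}$$

In the block constructions below, the length $n$ is taken arbitrarily large for each fixed $K$ and $P$.

**Lemma 2 (coarse digits).** *Let $J\le L$ disjoint groups each own $n/J$ slots, and let the inputs be i.i.d. as above. There is a description for $\mathcal K$, of cost $O(\log P/J)$ per slot, that leaves each owner with uncertainty $o(1)$ about $X^{\rm c}$ per owned slot. If $n_r\ge n_t$, no description is needed.*

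*Proof.* Choose a finite quantizer $a(\cdot)$ with $\mathbb E\|a(\mathbf h)-\mathbf h\|^2\le1/P$. Perform the following matching $n_t$ times.

In each slot, replace the owners' channel rows by fresh public Gaussian rows $\tilde{\mathbf h}$. The *pattern* of the slot lists the resulting quantized rows of all members of the $J$ groups. Its law does not depend on the owner. By the law of large numbers, all but $o(n)$ slots can be divided into $J$-tuples with a common pattern and one slot from each group.

The description contains the sum of the inputs in each tuple. Each sum has entropy $O(\log P)$. It also contains the input of any slot left unmatched in some round. This gives the stated cost.

Consider an owner $k$ of slot $t$, and let $a$ be its entry in the pattern. It computes
$$a\sum_{u}X_u-\sum_{u\ne t}Y_{k,u}=\tilde{\mathbf h}X_t+(a-\tilde{\mathbf h})X_t+\sum_{u\ne t}\big((a-\mathbf h_{k,u})X_u-Z_{k,u}\big),$$
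where $u$ ranges over the tuple. Each slot of the block contributes at most one error term per round, of mean modulus at most 2.

After all rounds, user $k$ has $\tilde{\mathbf H}X_t+\nu_t$, where $\tilde{\mathbf H}$ is a square Gaussian matrix. Averaged over owned slots, $\mathbb E\|\nu_t\|=O(L)$. For an unmatched slot take $\nu_t=0$. If $n_r\ge n_t$, the user's own first $n_t$ antennas already provide such an observation.

Invert $\tilde{\mathbf H}$ to get an estimate $\hat X_t$. Since $\mathbb E\|\tilde{\mathbf H}^{-1}\|<\infty$, Cauchy–Schwarz gives, for a uniformly chosen owned slot,
$$\mathbb E\sqrt{\|X_t-\hat X_t\|/\Delta}=O(L^{-1/2}).$$
The vector $X_t^{\rm f}/\Delta$ is uniform on a grid of vanishing mesh in the unit cube. Hence the integer vector $X_t^{\rm c}-\lfloor\hat X_t/\Delta\rfloor$ is zero with probability $1-o(1)$, and its moment of order $1/2$ tends to zero. Its entropy therefore tends to zero. Subadditivity and concavity of entropy finish the proof. ∎

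Next, from a fixed set of at least $K/2$ users, choose the $n_t$ users whose channel matrix $\mathbf F$ has the largest minimum singular value $\sigma_{\min}$. Call them the *helpers*. By symmetry they form a uniform subset. We have
$$\mathbb E\log\sigma_{\min}^2\ge\log\ell-o(1),\qquad\mathbb E\|\mathbf F\|=O(\sqrt\ell).\tag{14}$$

The second bound follows from the estimate on $G$ in Appendix C. For the first, fix $\epsilon>0$. Except with probability $n_t\exp(-c'K^\epsilon)$, there is for each $i$ a user with $|h_i|^2\ge(1-\epsilon)\ell$ and $|h_j|\le1$ for $j\ne i$. These users give $\sigma_{\min}\ge\sqrt{(1-\epsilon)\ell}-n_t$. On the exceptional event, compare with a fixed set of users, for which $\log\sigma_{\min}$ is square integrable.

With perfect CSIT, zero forcing to the helpers achieves $n_t\mathbb E\log(1+P\sigma_{\min}^2/n_t)\ge\Psi-o(1)$. This completes part 1 of Theorem 4.

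**Lemma 3 (fine digits).** *Private descriptions of total cost at most*
$$n_t\log\frac{\pi e}{\delta^2\ell}+o(1)$$
*per slot give each helper a share in $\mathbb G$, such that the shares sum to $X^{\rm f}$.*

*Proof.* Put $U=\delta_1\lfloor\mathbf FX/\delta_1\rfloor$, and describe $U_i$ to helper $i$. Add to $U_i$ an independent point uniform in a quantization cell. The Gaussian bound on its differential entropy given $Y_i$ yields
$$H(U_i|Y_i,S,Q)\le\log\frac{\pi e(1+\sqrt2\delta_1)^2}{\delta_1^2}.$$

Let $\mathbf f_i$ be column $i$ of $\mathbf F^{-1}$. Helper $i$ computes $A_i=\delta\lfloor\mathbf f_iU_i/\delta\rfloor$. Describe the remainder $\xi=X-\sum_iA_i$ to helper 1, which adds it to $A_1$. Reduction modulo $\Delta$ gives the shares.

The remainder lies on the lattice of mesh $\delta$. Attach a lattice cell to each of its possible values. These cells are disjoint, and their images under $\mathbf F$ lie in a cube of side $\delta_1+O(\delta\|\mathbf F\|)$. Comparing volumes gives
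$$H(\xi|S,Q)\le\mathbb E\log\frac{(\delta_1+O(\delta\|\mathbf F\|))^{2n_t}}{\delta^{2n_t}|\det\mathbf F|^2}.$$
Add the costs, and use (14) together with $|\det\mathbf F|\ge\sigma_{\min}^{n_t}$. ∎

We now combine three steps.

*Step 1: private data.* Let $L$ users own equal numbers of slots. The coarse part of a slot is part of its owner's codeword $V_{\{k\}}$.

For each slot $t$, also choose publicly a uniform set $\mathcal P_t$ of $mn_t$ users. Each $k\in\mathcal P_t$ contributes a fresh uniform symbol $w_{k,t}\in\mathbb G$, which is likewise part of $V_{\{k\}}$. Set
$$X_t^{\rm f}=\sum_{k\in\mathcal P_t}w_{k,t}.$$
Choose the helpers $\mathcal H_t$ from outside $\mathcal P_t$, and apply Lemmas 2 and 3.

Call $m+1$ slots a *cluster* if they have the same union $\mathcal J=\mathcal P_t\cup\mathcal H_t$ and their helper sets partition $\mathcal J$. All pairs $(\mathcal P_t,\mathcal H_t)$ are equally likely, and each occurs in the same number of possible cluster types. Using every type equally often therefore arranges all but $o(n)$ slots into clusters. The symbols of the remaining slots are described directly, at negligible cost.

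Within a cluster, each $k\in\mathcal J$ is a helper exactly once. Let $a_k$ be its share. Describe to $\mathcal J$ the symbols
$$\Phi_{k,t}=w_{k,t}+a_k,\qquad k\in\mathcal P_t.$$
Each user recovers its own symbols by subtracting its share. For every slot of the cluster,
$$\sum_{k\in\mathcal P_t}\Phi_{k,t}=X_t^{\rm f}+\sum_{k\in\mathcal P_t}a_k=\sum_{k\in\mathcal J}a_k.$$
The right side does not depend on $t$. Thus $m$ of the $(m+1)mn_t$ symbols $\Phi_{k,t}$ are redundant.

Per slot, Step 1 has the following supply and costs.

| Level | Supply | Cost |
|---|---|---|
| $1$ | $H(X^{\rm c})+mn_tb$ | $n_t\log\frac{\pi e}{\delta^2\ell}+o(1)$ |
| $j_0$ | $0$ | $\big(mn_t-\frac m{m+1}\big)b=O(\log^3L)$ |
| $K$ | $0$ | $O(\log P/L)$ |

By (13), and since $b/(m+1)\to0$, its total surplus below level $K$ is at least $\Psi-o(1)$.

*Step 2: group data.* Apply Lemma 2 to $\lfloor L/j_0\rfloor$ groups of size $j_0$. Each group's codeword consists of the coarse parts of its slots, and the fine parts are random. The surplus at level $j_0$ is at least $\Psi-O(\log L)$. The cost at level $K$ is $O(j_0\log P/L)$.

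*Step 3: common data.* The multicast step has surplus at least $\log P-O(1)$.

Give Step 1 time 1. Give Step 2 time $\beta=O(\log^3L/\log P)$, which meets the cost at level $j_0$. Since $\beta j_0\to0$, time $\beta'=O(1/L)$ for Step 3 meets all costs at level $K$. Corollary 1 gives
$$C_{\rm d}\ge\frac{\Psi-o(1)+\beta(\Psi-O(\log L))}{1+\beta+\beta'}\ge\Psi-\beta'\Psi-o(1),$$
because $\beta\log L=O(\log^4L/\sqrt L)\to0$.

If $n_r\ge n_t$, there is no cost at level $K$, so we may take $\beta'=0$. Otherwise $\beta'\Psi$ is $O(\Psi/K)$ when $L=K$, and $o(1)$ when $L=\lceil(\log P)^2\rceil$. All error terms vanish uniformly in $P$, since $L\ge\ln K$. This proves parts 2 and 3. ∎

## References

[1] L. Li and A. J. Goldsmith, "Capacity and optimal resource allocation for fading broadcast channels—Part I: Ergodic capacity," *IEEE Trans. Inf. Theory*, 2001.

[2] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, 2005.

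[3] T. Yoo and A. Goldsmith, "On the optimality of multiantenna broadcast scheduling using zero-forcing beamforming," *IEEE J. Sel. Areas Commun.*, 2006.

[4] C.-C. Wang, "On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, 2012.

[5] M. Gatzianas, L. Georgiadis, and L. Tassiulas, "Multiuser broadcast erasure channel with feedback—Capacity and algorithms," *IEEE Trans. Inf. Theory*, 2013.

[6] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012.

[7] A. Vahid, M. A. Maddah-Ali, and A. S. Avestimehr, "Approximate capacity region of the MISO broadcast channels with delayed CSIT," *IEEE Trans. Commun.*, 2016.

[8] A. Adhikary, H. C. Papadopoulos, S. A. Ramprashad, and G. Caire, "Multi-user MIMO with outdated CSI: Training, feedback and scheduling," *Proc. Allerton Conf.*, 2011.

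[9] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

[10] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, 2013.

[11] R. Venkataramanan and S. S. Pradhan, "An achievable rate region for the broadcast channel with feedback," *IEEE Trans. Inf. Theory*, 2013.

[12] H. Kim, Y.-K. Chia, and A. El Gamal, "A note on the broadcast channel with stale state information at the transmitter," *IEEE Trans. Inf. Theory*, 2015.

[13] C. He, S. Yang, and P. Piantanida, "A novel transmission scheme for the $K$-user broadcast channel with delayed CSIT," arXiv:1705.05255, 2017.

[14] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[15] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, 1973.

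[16] H. P. Romero and M. K. Varanasi, "A unifying order-theoretic framework for superposition coding: Polymatroidal structure and optimality in the multiple-access channel with general message sets," *IEEE Trans. Inf. Theory*, 2017.

[17] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, 1978.

[18] W. Yu and J. M. Cioffi, "Sum capacity of Gaussian vector broadcast channels," *IEEE Trans. Inf. Theory*, 2004.

[19] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[20] M. G. Kang and W. Choi, "Ergodic interference alignment with delayed feedback," arXiv:1303.3100, 2013.

[21] C. Wang, T. Gou, and S. A. Jafar, "Aiming perfectly in the dark—Blind interference alignment through staggered antenna switching," arXiv:1002.2720, 2010.

[22] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970.
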